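\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,times,hyperref}
\def\RR{\mathbb R}\def\EE{\mathbb E}\def\PP{\mathbb P}\def\CC{\mathbb C}
\def\cR{\mathcal R}\def\cF{\mathcal F}\def\cN{\mathcal N}\def\cQ{\mathcal Q}
\def\eps{\varepsilon}\def\one{\mathbf 1}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Universality of the Entropy and the Learning Rate\\ of Lipschitz Functions under Log-Concave Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the metric entropy of $1$-Lipschitz functions in $L^2(\mu)$ for every isotropic log-concave measure $\mu$ on $\RR^d$, at every scale, up to a universal change of scale. The answer does not depend on $\mu$. Consequently, the minimax risk of Lipschitz regression from $n$ samples has order $\log(ed/\log n)/\log n$ for $d\le n\le e^d$, and $d^{-1}n^{-2/(d+2)}$ for larger $n$. Bizeul and Klartag obtained matching bounds for $\log n\lesssim\sqrt d\log d$, for product measures with the Gaussian rate of polynomial approximation. We remove all three restrictions. The upper bounds follow from a new heat kernel estimate, which uses the recent solution of the KLS conjecture. The lower bounds follow from a chain rule for the von Neumann entropy of Fourier features.
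\end{abstract}

\section{Introduction}

Let $\mu$ be an isotropic log-concave probability measure on $\RR^d$: its density is $e^{-V}$ with $V$ convex, its barycenter is $0$, and its covariance is the identity. We wish to recover a $1$-Lipschitz function $f:\RR^d\to\RR$ from the pairs $(X_i,Y_i)_{i\le n}$, where
\[
Y_i=f(X_i)+\xi_i,\qquad X_i\sim\mu,\qquad \xi_i\sim N(0,\sigma^2),
\]
and all the $X_i$ and $\xi_i$ are independent. Writing $\|\cdot\|$ for the norm of $L^2(\mu)$, we study two quantities:
\begin{itemize}
\item the minimax risk $\cR^*_{n,d}=\inf_{\hat f}\sup_f\EE\|f-\hat f\|^2$, over all estimators $\hat f$ and all $1$-Lipschitz $f$, with $\mu$ fixed;
\item the entropy $H_L^\mu(\eps)$, the logarithm of the largest size of an $\eps$-separated subset of
$B_{Lip}=\{f:\Lip(f)\le1,\ \|f\|\le1\}$.
\end{itemize}
The letters $c,C,c_1,C_1,\dots$ denote positive universal constants, which may change from one occurrence to the next. We use $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$.

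\subsection{The polynomial approach}

Bizeul and Klartag \cite{BK} proved that
\begin{equation}\label{eq:BK}
H_L^\mu(\eps)\gtrsim\binom{d}{\lfloor c/\eps\rfloor^2}\qquad\text{for } d^{-\eta}<\eps<1.
\end{equation}
Here $\eta<1/4$ is a universal constant coming from the central limit theorem for convex sets, and one may take $\eta=1/4$ for product measures. They proved a matching upper bound for the Gaussian measure and its Lipschitz images.

Their estimators are polynomials. The risk is therefore governed by $\Psi_\mu(m)$, the worst-case error in approximating a $1$-Lipschitz function by polynomials of degree $m$. Assuming $\Psi_\mu^2(m)\lesssim1/m$ and $n^{-10}\le\sigma^2\le d$, they obtain $\cR^*_{n,d}\simeq\log d/\log n$ for $d^5\le n\le\exp(cd^{2\eta}\log d)$. The assumption on $\Psi_\mu$ is a serious one: already for the two-sided exponential law, the available bounds decay only logarithmically in $m$ \cite[Section 2.3]{BK}.

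More recently, Liu \cite{Liu} found sharp rates for Lipschitz operators under infinite-dimensional product laws with decaying variances. We know of no improvement of \eqref{eq:BK}, and of no matching upper bound for general $\mu$.

\subsection{Arbitrary log-concave measures}

All our results are expressed through the function
\[
D(m)=\Big(1+\frac dm\Big)^{m}\Big(1+\frac md\Big)^{d/2},\qquad m>0 .
\]
Up to a universal factor in $m$, it behaves like $\binom{d+m}{m}$ for $1\le m\le d$, and like $(m/d)^{d/2}$ for $m\gg d$.

\begin{theorem}\label{thm:entropy}
For every $d\ge1$, every isotropic log-concave $\mu$ on $\RR^d$ and every $0<\eps<1$,
\[
D(c/\eps^2)\ \lesssim\ H_L^\mu(\eps)\ \le\ D(C/\eps^2).
\]
\end{theorem}

Thus \eqref{eq:BK} holds, and is sharp, for all $\mu$ down to $\eps=d^{-1/2}$. Below a small multiple of that scale, the entropy lies between $(c/(\eps\sqrt d))^d$ and $(C/(\eps\sqrt d))^d$. The next theorem says that every $\mu$ admits a substitute for the Hermite polynomials of degree at most $m$.

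\begin{theorem}\label{thm:width}
Let $\mu$ be isotropic and log-concave on $\RR^d$, and let $m\ge1$. There is a subspace $E_m\subset L^2(\mu)$ with $\dim E_m\le D(Cm)$ such that
\[
\dist(f,E_m)^2\le 1/m\qquad\text{for every $1$-Lipschitz } f .
\]
Conversely, if $\dim E\le cD(cm)$, then $\dist(f,E)^2\ge c/m$ for some $1$-Lipschitz $f$.
\end{theorem}

A projection estimator built on $E_m$ attains the minimax rate.

\begin{theorem}\label{thm:minimax}
Let $n\ge d\ge2$ and $0\le\sigma^2\le d$. If $n>e^d$, assume also that $\sigma^2\ge e^{-d}$. Then for every isotropic log-concave $\mu$ on $\RR^d$,
\[
\cR^*_{n,d}\ \simeq\
\begin{cases}
\dfrac{\log(ed/\log n)}{\log n}, & n\le e^d,\\[3mm]
\dfrac1d\,n^{-2/(d+2)}, & n>e^d.
\end{cases}
\]
\end{theorem}

In particular, $d^{C/\eps^2}$ samples give error $\eps$ under any isotropic log-concave law. For $n\le e^d$, noiseless data do not improve the rate. The second line is Stone's classical rate \cite{Stone}, with its sharp dependence on $d$.

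Our estimator depends on $\mu$, as does the projection estimator of \cite{BK}, and we make no claim about its computational cost. We do not know whether a single estimator, with no knowledge of $\mu$, attains this rate for all $\mu$.

\medskip
Section~\ref{sec:back} collects the results that we quote. In Section~\ref{sec:upper} we prove that the Langevin diffusion started at a typical point equilibrates in time $O(\log d)$, in the $\chi^2$ sense. From this we construct $E_m$ and the estimator. Section~\ref{sec:entropy} contains the entropy estimates and the minimax lower bound.

\section{Background on log-concave measures}\label{sec:back}

From now on $\mu$ is isotropic and log-concave, with density $\varrho=e^{-V}$.

\subsection{Concentration and density bounds}

Let $C_P\ge1$ be the best constant in the Poincar\'e inequality $\Var_\mu f\le C_P\int|\nabla f|^2d\mu$. The Kannan--Lov\'asz--Simonovits (KLS) conjecture, now a theorem, states that
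\begin{equation}\label{eq:KLS}
C_P\le C .
\end{equation}
See Bizeul, Klartag and Lehec \cite[Theorem 1.1]{BKL}, who use a criterion of Song and Zhang, and Balasubramanian and Kasiviswanathan \cite[Theorem 1.1]{BaKa}, who obtain $C=25$. By \cite{GM}, it follows that every $1$-Lipschitz $f$ satisfies
\begin{equation}\label{eq:conc}
\mu\Big(\big|f-\textstyle\int f\,d\mu\big|>r\Big)\le2e^{-cr}\qquad(r>0).
\end{equation}
We also use the slicing theorem of Klartag and Lehec \cite{KL}:
\begin{equation}\label{eq:slicing}
\|\varrho\|_\infty\le C^d .
\end{equation}
Marginals and conditionals of $\mu$ are log-concave. A log-concave density on $\RR$ with variance $v$ is unimodal and bounded by $v^{-1/2}$ \cite[Lemma 5.5]{LV}.

\subsection{The Langevin semigroup}

Call $\mu$ \emph{regular} if $V$ is smooth, $\nabla^2V\ge aI$ for some $a>0$, and each derivative of $V$ of order at least two is bounded. Every $\mu$ is a limit of regular isotropic measures in the Wasserstein distance $W_2$. Indeed, convolve with a small Gaussian, multiply by $e^{-a|x|^2/2}$, renormalize, and return to isotropic position. The derivatives in question are then expressed through cumulants of uniformly strongly log-concave measures, so they are bounded.

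For regular $\mu$, let $L=\Delta-\nabla V\cdot\nabla$ and $T_t=e^{tL}$. Then $T_tg(x)=\EE g(X_t^x)$, where
\[
dX_t^x=\sqrt2\,dB_t-\nabla V(X_t^x)\,dt,\qquad X_0^x=x .
\]
Write $\nu_{t,x}$ for the law of $X_t^x$. Convexity of $V$ gives, for bounded $g$ and bounded continuous $\psi$,
\begin{gather}
\Lip(T_tg)\le\|g\|_\infty/\sqrt t,\label{eq:smooth}\\
(T_tg(x))^2\le T_t(g^2)(y)\,e^{|x-y|^2/(2t)},\label{eq:harnack}\\
\int\exp\Big(\inf_z\Big[\psi(z)+\frac{|y-z|^2}{4t}\Big]\Big)\,d\nu_{t,x}(y)\le\exp\Big(\int\psi\,d\nu_{t,x}\Big).\label{eq:infconv}
\end{gather}
For \eqref{eq:smooth} see \cite[Theorem 4.7.2]{BGL}. Inequality \eqref{eq:harnack} is Wang's Harnack inequality \cite[Theorem 5.6.1]{BGL}. By \cite{BoGL}, inequality \eqref{eq:infconv} follows from the local log-Sobolev inequality $\mathrm{Ent}_{\nu_{t,x}}(g^2)\le4t\int|\nabla g|^2d\nu_{t,x}$ of \cite[Theorem 5.5.2]{BGL}.

\subsection{The function $D$}

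Set $\ell(m)=m\log(1+d/m)$. This function is increasing, with $\ell(1)=\log(1+d)$ and $\min(m,d)\log2\le\ell(m)\le d$.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item[(a)] $D(Km)\ge K^{\ell(m)/2}D(m)$ for $m>0$ and $K\ge1$.
\item[(b)] If $m\le d$ and $0<\delta<1$, then $\log D(\delta m)\le8\ell(m)/\log(1/\delta)$.
\item[(c)] $(m/d)^{d/2}\le D(m)\le e^d(1+m/d)^{d/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $m(\log D)'(m)=\ell(m)-\frac{md}{2(m+d)}\ge\ell(m)/2$, which gives (a). For $m\le d$ we have $\log D(m)\le\ell(m)+m/2\le2\ell(m)$. Hence, by (a),
\[
2\ell(m)\ge\log D(m)\ge\tfrac12\ell(\delta m)\log(1/\delta)\ge\tfrac14\log D(\delta m)\log(1/\delta).
\]
Part (c) follows from $0\le\ell\le d$.
\end{proof}

By (a), when $m\ge1$, a factor $e^{C\ell(m)}$ in front of $D(m)$ can be absorbed by replacing $m$ with $C'm$. This applies in particular to factors $Cd^C$.

\section{An approximating subspace and its empirical use}\label{sec:upper}

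\subsection{The heat kernel at a typical point}

In this subsection $\mu$ is regular. Define
\[
w_t(x)=W_2(\nu_{t,x},\mu),\qquad k_t(x)=\sup\{(T_tg(x))^2:\ g\text{ bounded},\ \|g\|\le1\}.
\]
Thus $k_t(x)-1$ is the $\chi^2$-divergence of $\nu_{t,x}$ from $\mu$, and $k_t$ is the diagonal of the heat kernel at time $2t$.

\begin{theorem}\label{thm:heat}
For every $t>0$, the function $w_t$ is $1$-Lipschitz, and
\[
\int w_t^2\,d\mu\le2C_P\,d\,e^{-t/(2C_P)},\qquad\qquad \log k_{3t}\le\frac{w_t^2}{2t}.
\]
\end{theorem}

We need a Poincar\'e inequality for vector fields with no centering. The use of a Bochner identity to control the mean is in the spirit of \cite{BarK}. Put $H=\nabla^2V$. Norms of matrices and tensors are Hilbert--Schmidt norms.

\begin{lemma}\label{lem:field}
If $u:\RR^d\to\RR^d$ is smooth and bounded, with bounded derivatives, then
\[
\int|u|^2d\mu\le2C_P\,\cQ(u),\qquad\text{where}\quad\cQ(u)=\int\big(|\nabla u|^2+Hu\cdot u\big)\,d\mu .
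\]
\end{lemma}
\begin{proof}
Let $\partial_i^*=-\partial_i+\partial_iV$ and $\varphi=\sum_i\partial_i^*u_i$. Since $[\partial_j,\partial_i^*]=H_{ij}$,
\[
\|\varphi\|^2=\int\Big(\sum_{i,j}\partial_iu_j\,\partial_ju_i+Hu\cdot u\Big)d\mu\le\cQ(u).
\]
Also $\int u_i\,d\mu=\int x_i\varphi\,d\mu$. The coordinates $x_i$ are orthonormal, so $|\int u\,d\mu|^2\le\|\varphi\|^2\le\cQ(u)$. Finally, the Poincar\'e inequality bounds $\sum_i\Var_\mu u_i$ by $C_P\cQ(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
\emph{Step 1: contraction on average.} Drive all the processes $X^x$ by the same Brownian motion. The Jacobian $M_t=\nabla_xX_t^x$ solves $\dot M_t=-H(X_t^x)M_t$ with $M_0=I$. As $H\ge0$, the map $x\mapsto X_t^x$ is $1$-Lipschitz, and hence so is $w_t$.

Let $U_t(x)=\EE[M_t^\top M_t]$. By regularity, $U_t$ is smooth and its spatial derivatives are bounded, locally uniformly in $t$. The Markov property gives $U_{t+s}(x)=\EE[M_s^\top U_t(X_s^x)M_s]$. Differentiating at $s=0$,
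\[
\partial_tU_t=LU_t-HU_t-U_tH,\qquad U_0=I .
\]
We apply Lemma~\ref{lem:field} to each column of the symmetric matrix $U_t$:
\[
\frac{d}{dt}\int|U_t|^2d\mu=-2\int|\nabla U_t|^2d\mu-4\int\Tr(U_tHU_t)\,d\mu\le-\frac1{C_P}\int|U_t|^2d\mu .
\]
Thus $\int|U_t|^2d\mu\le de^{-t/C_P}$. By Cauchy--Schwarz,
\[
\EE\int|M_t|^2d\mu=\int\Tr U_t\,d\mu\le d\,e^{-t/(2C_P)}.
\]
If $Y\sim\mu$ is independent of $B$, then $(X_t^x,X_t^Y)$ is a coupling of $\nu_{t,x}$ and $\mu$. The Poincar\'e inequality in the starting point, for a fixed Brownian path, yields
\[
\int w_t^2\,d\mu\le\EE\iint|X_t^x-X_t^y|^2d\mu(x)\,d\mu(y)\le2C_P\,\EE\int|M_t|^2d\mu .
\]
This is the first estimate.

\emph{Step 2: from $W_2$ to $\chi^2$.} We combine the Harnack inequality with infimum convolutions; the link between the two is studied in \cite{BGL2}. Let $g$ be bounded with $\|g\|\le1$. Replacing $g$ by $(|g|+\delta)/(1+\delta)$ and letting $\delta\to0$, we may assume $\inf g>0$. Set
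\[
v=\tfrac12\log T_{2t}(g^2),\qquad\psi(z)=\inf_{z'}\Big[v(z')+\frac{|z-z'|^2}{4t}\Big].
\]
By \eqref{eq:harnack}, for all $y,z,z'$,
\[
\log T_{2t}g(y)\le v(z')+\frac{|y-z'|^2}{8t}\le v(z')+\frac{|z-z'|^2}{4t}+\frac{|y-z|^2}{4t}.
\]
Take the infimum over $z'$ and $z$ and apply \eqref{eq:infconv}. Then integrate the inequality $\psi(z)\le v(z')+|z-z'|^2/(4t)$ against an optimal coupling of $\nu_{t,x}$ and $\mu$. We get
\[
\log T_{3t}g(x)=\log\int T_{2t}g\,d\nu_{t,x}\le\int\psi\,d\nu_{t,x}\le\int v\,d\mu+\frac{w_t(x)^2}{4t}.
\]
By Jensen's inequality, $\int v\,d\mu\le\log\|g\|\le0$. The second estimate follows.
\end{proof}

For short times we use a different bound.

\begin{lemma}\label{lem:short}
For $0<t\le1$ and $x\in\RR^d$, we have $k_t(x)\varrho(x)\le t^{-d/2}\|\varrho\|_\infty e^{(|x|^2+d)/2}$.
\end{lemma}
\begin{proof}
Integrating \eqref{eq:harnack} in $y$ gives $k_t(x)\int e^{-|x-y|^2/(2t)}\varrho(y)\,dy\le1$. Substitute $y=(1-s)x+sz$ with $s=\sqrt t$. By log-concavity,
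\[
\varrho(y)\ge\varrho(x)^{1-s}\varrho(z)^s\ge\varrho(x)\varrho(z)/\|\varrho\|_\infty .
\]
So the integral is at least $s^d\varrho(x)\|\varrho\|_\infty^{-1}\int e^{-|x-z|^2/2}d\mu(z)$. By Jensen's inequality, this last integral is at least $e^{-(|x|^2+d)/2}$.
\end{proof}

The heat kernel on a set $A$ controls the number of Dirichlet eigenfunctions of $A$.

\begin{lemma}\label{lem:count}
Let $A\subset\RR^d$ be closed and $t,m>0$. There is a subspace $F\subset L^2(\mu)$ with $\dim F\le e^{2tm}\int_Ak_t\,d\mu$ such that every Lipschitz $g$ vanishing outside $A$ satisfies
\[
\dist(g,F)^2\le\frac1m\int|\nabla g|^2d\mu .
\]
\end{lemma}
\begin{proof}
Restrict the form $\int|\nabla g|^2d\mu$ to the functions in $H^1(\mu)$ that vanish a.e.\ outside $A$. This is a closed form, so it defines a self-adjoint operator on the $L^2$-closure of its domain. Let $F$ be the spectral subspace of that operator for $[0,m]$. The distance bound is the spectral theorem.

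A unit vector $g\in F$ vanishes outside $A$ and has energy at most $m$. Jensen's inequality for its spectral measure with respect to $-L$ gives $\|T_tg\|^2\ge e^{-2tm}$. So if $F$ contains $N$ orthonormal vectors, then
\[
Ne^{-2tm}\le\|T_t\one_A\|_{HS}^2=\|\one_AT_t\|_{HS}^2\le\int_Ak_t\,d\mu .
\]
The last step holds because $\sum_j(T_te_j)^2\le k_t$ for any orthonormal basis $(e_j)$ of bounded functions.
\end{proof}

\subsection{Construction of the subspace}

We no longer assume that $\mu$ is regular. The next proposition gives the first part of Theorem~\ref{thm:width}, once the constant functions are added to the span.

\begin{proposition}\label{prop:space}
For every $m\ge1$ there are orthonormal $\phi_1,\dots,\phi_N\in L^2(\mu)$ with
\begin{equation}\label{eq:weight}
\sum_{j=1}^N\int(d+|x|^2)\,\phi_j^2\,d\mu\le D(Cm),
\end{equation}
such that every $1$-Lipschitz function of mean zero is within $m^{-1/2}$ of their span.
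\end{proposition}
\begin{proof}
It suffices to reach squared error $\lesssim1/m$, since $m$ may then be multiplied by a constant. Let $R=2\sqrt d$ and $\chi(x)=\min\{1,(R+1-|x|)_+\}$.

\emph{Step 1: the central ball, for regular $\mu$.} We construct a subspace $F$ with $\dim F\le D(Cm)$ such that
\begin{equation}\label{eq:core}
\dist(\chi f,F)^2\lesssim1/m\qquad\text{whenever }\Lip(f)\le1\text{ and }\Big|\int f\,d\mu\Big|\le1 .
\end{equation}
By \eqref{eq:conc}, such functions satisfy $\|f\|_{L^4(\mu)}\lesssim1$.

Suppose first that $m\le d$, and take $t=2C_P\log(ed/m)\ge2$. Theorem~\ref{thm:heat} and \eqref{eq:KLS} give $\int w_t^2d\mu\lesssim m$. As $w_t$ is $1$-Lipschitz, \eqref{eq:conc} provides $C_1$ with
\[
\mu(w_t>C_1\sqrt m)\le2e^{-\sqrt m}\lesssim m^{-2}.
\]
Let $A=\{w_t\le C_1\sqrt m+1\}$. On $A$ we have $k_{3t}\le e^{Cm}$, by Theorem~\ref{thm:heat}. Lemma~\ref{lem:count}, applied at time $3t$, gives a subspace $F$ with
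\[
\dim F\le e^{6tm+Cm}\le e^{C'\ell(m)}\le D(C''m).
\]
The function $g=\chi f\cdot\min\{1,(C_1\sqrt m+1-w_t)_+\}$ is Lipschitz and vanishes outside $A$. It satisfies $|\nabla g|\le1+2|f|$, so $\dist(g,F)^2\lesssim1/m$. Moreover,
\[
\|\chi f-g\|^2\le\|f\|_{L^4(\mu)}^2\,\mu(w_t>C_1\sqrt m)^{1/2}\lesssim1/m ,
\]
and \eqref{eq:core} follows.

If $m>d$, take $t=d/m$ and $A=\{|x|\le R+1\}$, a set of volume at most $C^d$. Lemma~\ref{lem:short} and \eqref{eq:slicing} give $\int_Ak_t\,d\mu\le(Cm/d)^{d/2}$. Lemma~\ref{lem:count} then gives $F$ with $\dim F\le e^{2d}(Cm/d)^{d/2}\le D(C'm)$. We apply it to $g=\chi f$.

\emph{Step 2: the central ball, in general.} Choose a regular isotropic $\mu'$ with $W_2(\mu,\mu')\le(md)^{-1/2}$, and an optimal coupling $(X,X')$. The operator $Sg(X)=\EE[g(X')\mid X]$ is a contraction from $L^2(\mu')$ to $L^2(\mu)$, and $\|g-Sg\|\le\Lip(g)W_2(\mu,\mu')$.

Let $f$ be $1$-Lipschitz with $\int f\,d\mu=0$. Then $|\int f\,d\mu'|\le1$ and $|f(x)|\le|x|+\sqrt d$, whence $\Lip(\chi f)\lesssim\sqrt d$. If $F$ is the subspace of Step 1 for $\mu'$, we obtain $\dist(\chi f,SF)^2\lesssim1/m$. Therefore $F_0=\one_{\{|x|\le R\}}SF$ approximates $f\one_{\{|x|\le R\}}$ with squared error $\lesssim1/m$.

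\emph{Step 3: the tails.} For $k\ge1$ let
\[
r_k=2^kR,\qquad A_k=\{r_k/2<|x|\le r_k\},\qquad\delta_k=8^kr_k\sqrt{d/m}.
\]
Applying \eqref{eq:conc} to $|x|$ gives $\mu(A_k)\lesssim2^{-9k}d^{-2}$, so that $\delta_k^2\mu(A_k)\lesssim2^{-k}/m$.

If $\delta_k\le r_k$, partition $A_k$ into at most $(3r_k/\delta_k)^d\le8^{-k}D(9m)$ cells of diameter at most $2\delta_k$, and let $F_k$ be spanned by their indicators. If $\delta_k>r_k$, let $F_k=\{0\}$, and note that $|f|\le2r_k\le2\delta_k$ on $A_k$. In both cases some element of $F_k$ is uniformly within $2\delta_k$ of $f$ on $A_k$.

The spaces $F_0,F_1,\dots$ have disjoint supports, and their sum approximates $f$ with squared error $\lesssim1/m$. Let $(\phi_j)$ be the union of orthonormal bases of these spaces. The sum in \eqref{eq:weight} is then at most
\[
5d\,D(Cm)+\sum_{k\ge1}(d+r_k^2)\,8^{-k}D(9m)\le D(C'm).\qedhere
\]
\end{proof}

\subsection{The projection estimator}

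Let $n'=\lfloor n/2\rfloor$, and let $\hat a$ be the average of $Y_{n'+1},\dots,Y_n$. With $(\phi_j)$ as in Proposition~\ref{prop:space}, define
\[
\hat f=\hat a+\sum_{j=1}^N\hat f_j\phi_j,\qquad\hat f_j=\frac1{n'}\sum_{i=1}^{n'}(Y_i-\hat a)\,\phi_j(X_i).
\]

\begin{proposition}\label{prop:risk}
For $n\ge2$, $m\ge1$ and every $1$-Lipschitz $f$,
\[
\EE\|f-\hat f\|^2\lesssim\frac1m+\frac{(1+\sigma^2)D(Cm)}n .
\]
\end{proposition}
\begin{proof}
Let $a=\int f\,d\mu$, so that $\EE(\hat a-a)^2\lesssim(1+\sigma^2)/n$. Given $\hat a$, the coefficient $\hat f_j$ is an unbiased estimator of $\langle f-\hat a,\phi_j\rangle$. The distance from $f-\hat a$ to the span of the $\phi_j$ is at most $m^{-1/2}+|\hat a-a|$. Hence
\[
\EE\|f-\hat f\|^2\le\frac2m+2\EE(\hat a-a)^2+\frac1{n'}\sum_j\EE\big[(Y_1-\hat a)^2\phi_j(X_1)^2\big].
\]
Since $(f(x)-a)^2\le|x|^2+d$, we have $\EE[(Y_1-\hat a)^2\mid X_1]\lesssim(1+\sigma^2)(d+|X_1|^2)$. Now use \eqref{eq:weight}.
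\end{proof}

\subsubsection{Proof of the upper bound in Theorem~\ref{thm:minimax}}

Let $1/m_n$ denote the rate in the theorem. We take $m=\delta m_n$, with $\delta$ a small universal constant. If $m<1$, the constant estimator $\hat a$ suffices, since its risk is $\lesssim1$. Otherwise, by Proposition~\ref{prop:risk} and $\sigma^2\le d$, it is enough to check that
\begin{equation}\label{eq:check}
d\,m\,D(Cm)\lesssim n .
\end{equation}

Suppose that $n\le e^d$, and put $y=d/\log n\ge1$. Then $\ell(m_n)/\log n=\log(1+y\log(ey))/\log(ey)$. Using also $n\ge d\ge2$, we find
\begin{equation}\label{eq:mn}
\tfrac12\log n\le\ell(m_n)\le2\log n,\qquad 1\lesssim m_n\le d .
\end{equation}
By Lemma~\ref{lem:D}(b), $D(Cm)\le n^{1/3}$ for small $\delta$. Since $m\le d\le D(1)\le D(Cm)$, \eqref{eq:check} follows.

Suppose that $n>e^d$, so that $m_n=dn^{2/(d+2)}$. By Lemma~\ref{lem:D}(b), fix $c_1$ with $D(c_1d)\le e^{d/2}$. If $Cm\le c_1d$, the left-hand side of \eqref{eq:check} is $\lesssim d^2e^{d/2}\lesssim n$. Otherwise Lemma~\ref{lem:D}(c) gives $D(Cm)\le(C'm/d)^{d/2}$, with $C'$ independent of $\delta$. The left-hand side is then at most $d^2(C'\delta)^{d/2}n$, which is $\lesssim n$ once $C'\delta\le1/2$. \qed

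\section{Entropy estimates}\label{sec:entropy}

The upper bound in Theorem~\ref{thm:entropy} follows from Theorem~\ref{thm:width} by the classical argument of Lorentz \cite{Lorentz}. Let $P_j$ be the orthogonal projection onto $E_{4^j}$, put $P_{-1}=0$, and let $J$ be the least integer with $6\cdot2^{-J}<\eps$.

For $f\in B_{Lip}$ and $0\le j\le J$, the function $(P_j-P_{j-1})f$ lies in a ball of radius $3\cdot2^{-j}$, in a fixed space of dimension at most $2D(C4^j)$. This ball has a $2^{j-2J}$-net whose size has logarithm $\lesssim(J-j+1)D(C4^j)$. The sum of these nets is a $3\cdot2^{-J}$-net for $B_{Lip}$. By Lemma~\ref{lem:D}(a), $D(4m)\ge\frac32D(m)$ for $m\ge1$. Therefore
\[
H_L^\mu(\eps)\lesssim\sum_{j=0}^J(J-j+1)D(C4^j)\lesssim D(C4^J),
\]
which gives $H_L^\mu(\eps)\le D(C'/\eps^2)$.

\subsection{Lower bound}

\subsubsection{Random Fourier features}

Given a random vector $\theta\in\RR^d$, define a positive operator $\Sigma$ of trace one on the complex space $L^2(\mu)$ by
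\[
\langle\Sigma g,g\rangle=\EE\Big|\int g(x)e^{i\theta\cdot x}d\mu(x)\Big|^2 .
\]
Let $p_1\ge p_2\ge\cdots$ be its eigenvalues. Throughout, $\tau=1/128$.

\begin{proposition}\label{prop:fourier}
For every $m\ge1$ there is a bounded random vector $\theta$ with $\EE|\theta|^2\lesssim m$ such that $\sum_{j>N}p_j\ge\tau$ for every integer $0\le N\le cD(cm)$.
\end{proposition}

The proof uses the von Neumann entropy $S(\rho)=-\Tr\rho\log\rho$ of a positive matrix of trace one. This entropy is concave. Moreover, by Lieb and Ruskai \cite{LR}, the conditional entropy $S(\rho_{AB})-S(\rho_A)$ is concave in $\rho_{AB}$, where $\rho_A$ is the partial trace over the second factor. Entropies of feature covariances were studied by Bach \cite{Bach}. Tensor products of trigonometric features are used in \cite{Liu} for product laws. Here the Lieb--Ruskai theorem takes the place of independence.

\begin{proof}
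\emph{The case $m>d/2$.} Let $\theta$ be uniform on $[-b,b]^d$, with $b=C_1\sqrt{m/d}$. Plancherel's identity gives $p_1\le(\pi/b)^d\|\varrho\|_\infty$. By \eqref{eq:slicing} and Lemma~\ref{lem:D}(c), this is at most $1/D(m)$ if $C_1$ is large. So $\sum_{j>N}p_j\ge1/2$ for $N\le D(m)/2$.

\emph{The case $m\le d/2$.} Let $p=m/d$ and $h=-p\log p-(1-p)\log(1-p)$. Let $q$ be the law of a vector $\omega\in\{0,1\}^d$ with independent Bernoulli($p$) entries. We take $\theta=K\omega$, for a universal constant $K$ chosen below.

Write $X=(X^1,\dots,X^d)\sim\mu$. Set $u(s)=(\sqrt{1-p},\sqrt p\,e^{iKs})\in\CC^2$ and
\[
\rho_j=\EE\bigotimes_{i\le j}u(X^i)u(X^i)^*,\qquad\rho=\rho_d .
\]
The diagonal of $\rho$ is $q$. Moreover $\rho=WW^*$ and $\Sigma=W^*W$, where $Wg=\EE[g(X)\bigotimes_iu(X^i)]$. So $\rho$ and $\Sigma$ have the same nonzero eigenvalues.

We first prove that
\begin{equation}\label{eq:S}
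S(\rho)\ge dh/4 .
\end{equation}
Let $\beta_j$, $z_j$ and $v_j$ be, respectively, the conditional mean of $u(X^j)u(X^j)^*$, the conditional mean of $e^{iKX^j}$, and the conditional variance of $X^j$, given $X^1,\dots,X^{j-1}$. Then $\rho_j=\EE[\alpha_j\otimes\beta_j]$, where $\alpha_j=\bigotimes_{i<j}u(X^i)u(X^i)^*$. Concavity of the conditional entropy gives
\[
S(\rho_j)-S(\rho_{j-1})\ge\EE\big[S(\alpha_j\otimes\beta_j)-S(\alpha_j)\big]=\EE S(\beta_j).
\]
The matrix $\beta_j$ is a convex combination of a rank-one projection, with weight $|z_j|$, and of $\mathrm{diag}(1-p,p)$. Hence $S(\beta_j)\ge(1-|z_j|)h$, and
\[
S(\rho)\ge h\sum_j\EE(1-|z_j|).
\]

The conditional density of $X^j$ has total variation at most $2v_j^{-1/2}$, so $|z_j|\le2/(K\sqrt{v_j})$. By the chain rule for differential entropy, the maximality of the Gaussian entropy, and \eqref{eq:slicing},
\[
\sum_j\tfrac12\EE\log(2\pi ev_j)\ge-\int\varrho\log\varrho\ge-Cd .
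\]
Since $\EE\log_+v_j\le\EE v_j\le1$, we get $\sum_j\EE\log_+(1/v_j)\le C_2d$. Markov's inequality now gives $\sum_j\PP(v_j\ge e^{-2C_2})\ge d/2$. With $K=4e^{C_2}$ we have $|z_j|\le1/2$ on these events, and \eqref{eq:S} follows.

Next, let $N\ge1$ and $r=\sum_{j>N}p_j$. If $r>0$, let $\rho'\le\rho/r$ be the normalized part of $\rho$ corresponding to $p_{N+1},p_{N+2},\dots$. Its diagonal $q'$ is a probability vector with $q'\le q/r$. The entropy of $\rho'$ is at most that of its diagonal, so
\[
S(\rho')\le\sum_\omega q'(\omega)\log\frac1{q(\omega)}\le r^{-1/2}\Big(\sum_\omega q(\omega)\log^2\frac1{q(\omega)}\Big)^{1/2}.
\]
Under $q$, the variable $\log(1/q(\omega))$ has mean $dh$. Its variance is at most $dp\log^2(1/p)\le(dh)^2/m\le(dh)^2$. Splitting the eigenvalues of $\rho$ at the index $N$, we obtain
\[
dh/4\le S(\rho)\le\log2+\log N+rS(\rho')\le\log(2N)+\sqrt{2r}\,dh .
\]
The resulting inequality also holds when $r=0$. Hence $r\ge\tau$ whenever $\log(2N)\le dh/8$. Finally, $dh\ge m\log(d/m)\ge\ell(m)/2$. By Lemma~\ref{lem:D}(b), the condition on $N$ therefore holds for $N\le cD(cm)$.
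\end{proof}

This proves the converse part of Theorem~\ref{thm:width}. Indeed, suppose that $\dim E=N\le cD(cm)$ and that every $1$-Lipschitz function is within $\delta$ of $E$. By Ky Fan's principle,
\[
\tau\le\EE\big[\dist(\cos(\theta\cdot x),E)^2+\dist(\sin(\theta\cdot x),E)^2\big]\le2\delta^2\,\EE|\theta|^2\lesssim\delta^2m .
\]

\subsubsection{A separated family of Lipschitz functions}

We make a random function Lipschitz by truncating it and applying the semigroup. This device is taken from \cite[Section 4.1]{BK}.

\begin{proposition}\label{prop:pack}
For every $m\ge1$ there is a finite family $\cF$ of $1$-Lipschitz functions, bounded in absolute value by $m^{-1/2}$, which is $cm^{-1/2}$-separated in $L^2(\mu)$ and satisfies $\log|\cF|\ge cD(cm)$.
\end{proposition}
\begin{proof}
Replacing $\mu$ by $\mu'$ changes the distance between two $1$-Lipschitz functions by at most $2W_2(\mu,\mu')$. So we may assume that $\mu$ is regular.

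Take $\theta$ from Proposition~\ref{prop:fourier}, and let $N=\lfloor cD(cm)\rfloor$. Let $G$ be the smooth centered Gaussian field with covariance $\EE\cos(\theta\cdot(x-y))$. Each $G(x)$ is a standard Gaussian, and $\EE|\nabla G(x)|^2=\EE|\theta|^2\le C_1m$.

The covariance operator of $G$ in the real space $L^2(\mu)$ has trace one, and its quadratic form is the restriction of that of $\Sigma$. So its $N$ largest eigenvalues add up to at most $1-\tau$. Let $P$ be the projection onto the orthogonal complement of the corresponding eigenvectors. Then $\EE\|PG\|^2\ge\tau$, and the covariance of $PG$ has operator norm at most $1/(N+1)$. With $\beta=(N+1)/2$, it follows that
\[
\EE\exp\big(\beta\,[\,2\langle PG,Pv\rangle-\|Pv\|^2\,]\big)\le1\qquad\text{for all }v\in L^2(\mu).
\]
For a finite set $\cN$, Jensen's inequality therefore gives
\begin{equation}\label{eq:rd}
\EE\dist(G,\cN)^2\ge\EE\|PG\|^2-\EE\max_{v\in\cN}\big[2\langle PG,Pv\rangle-\|Pv\|^2\big]\ge\tau-\frac{2\log|\cN|}{N+1}.
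\end{equation}

Let $\bar G=\max(-b,\min(G,b))$ and $s=\eta/m$. The spectral theorem gives $\|G-T_sG\|^2\le s\int|\nabla G|^2d\mu$. Thus, for suitable universal constants $b$ and $\eta\le1$,
\[
\EE\|G-T_s\bar G\|^2\le2C_1\eta+2\EE(|G(0)|-b)_+^2\le\tau/16 .
\]
By \eqref{eq:smooth}, $T_s\bar G$ belongs to the set of $b/\sqrt s$-Lipschitz functions bounded by $b$, which is compact in $L^2(\mu)$. Let $\cN$ be a maximal $\sqrt\tau/4$-separated subset of that set. Then $\EE\dist(G,\cN)^2\le\tau/4$, and \eqref{eq:rd} yields $\log|\cN|\ge3\tau(N+1)/8$. The family $\cF=(\sqrt s/b)\,\cN$ has the required properties.
\end{proof}

Since $\cF\subset B_{Lip}$, the choice $m=c^2/\eps^2$ proves the lower bound in Theorem~\ref{thm:entropy} for $\eps\le c$. For $c<\eps<1$, the linear functions given by a $1$-separated set of unit vectors show that $H_L^\mu(\eps)\gtrsim d\gtrsim D(1)$. This completes the proof of Theorem~\ref{thm:entropy}.

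\subsection{The minimax lower bound}

We keep the notation $1/m_n$ for the rate in Theorem~\ref{thm:minimax}. Let $m=Km_n\ge1$, with $K$ a large universal constant. Let $\cF$ be given by Proposition~\ref{prop:pack}, with separation $\delta=cm^{-1/2}$, and let $\mathbf f$ be uniform on $\cF$.

We use Fano's inequality \cite[Chapter 15]{Wainwright}. If the mutual information $I$ between $\mathbf f$ and the data satisfies
\begin{equation}\label{eq:fano}
I+\log2\le\tfrac12\log|\cF|,
\end{equation}
then every test misidentifies $\mathbf f$ with probability at least $1/2$.

\paragraph{The case $n>e^d$.} Use $\mathbf f$ as the regression function. Comparing with the law of the data under $f=0$, and using $|\mathbf f|\le m^{-1/2}$, we get
\[
I\le\frac n{2\sigma^2m}\le e^dn^{d/(d+2)}.
\]
By Lemma~\ref{lem:D}(c), $\log|\cF|\ge c(cK)^{d/2}n^{d/(d+2)}$. So \eqref{eq:fano} holds for large $K$. Rounding an estimator to the nearest element of $\cF$ shows that $\cR^*_{n,d}\ge\delta^2/8$.

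\paragraph{The case $n\le e^d$.} Here $\sigma$ may vanish, so we hide some noise inside the regression function. Tile $\RR^d$ by the cubes $Q$ of the grid $\eta\mathbb Z^d$, where $\eta=c_1/n^2$. Since $m\le Kn$, we may choose $c_1$, depending only on $K$, so that $\eta\le\delta/4$ and $c_1\le1/14$. Let $(U_Q)$ be independent and uniform on $[-1,1]$, and set
\[
\zeta(x)=U_Q\dist(x,Q^c)\qquad(x\in Q).
\]
Then $\zeta$ is $1$-Lipschitz and $|\zeta|\le\eta$. We use $(\mathbf f+\zeta)/2$ as the regression function.

Let $\Omega$ be the event that $X_1,\dots,X_n$ lie in distinct cubes, each at distance at least $\eta^2$ from the boundary of its cube. Each coordinate of $X_i$ has a unimodal density bounded by $1$. It therefore falls within $\eta^2$ of $\eta\mathbb Z$ with probability at most $2\eta^2(\eta^{-1}+2)\le6\eta$. Two given points share a cube with probability at most $\eta$. Hence $\PP(\Omega^c)\le n^2\eta+6nd\eta\le1/2$.

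Fix a design in $\Omega$. The values $\mathbf f(X_i)+\zeta(X_i)$ lie in $[-2,2]$. Given $\mathbf f$, they are independent and uniform on intervals of length at least $2\eta^2$. Comparing differential entropies, and noting that the noise $\xi_i$ can only decrease information, we get $I\le n\log(2/\eta^2)$.

On the other hand, Lemma~\ref{lem:D}(a) and \eqref{eq:mn} give $\log|\cF|\ge c(cK)^{(\log n)/4}$. We may take $c_1\simeq K^{-1/2}$, so that $I\lesssim n\log(Kn)$. Since $n\ge2$, condition \eqref{eq:fano} holds for a sufficiently large universal $K$.

Finally, if $\|\hat f-(\mathbf f+\zeta)/2\|<\delta/8$, then $\|2\hat f-\mathbf f\|<\delta/2$, and $\hat f$ identifies $\mathbf f$. Thus every estimator has error at least $\delta/8$ with probability at least $1/4$. We conclude that $\cR^*_{n,d}\gtrsim\delta^2\simeq1/m_n$, which completes the proof of Theorem~\ref{thm:minimax}. \qed

\end{document}
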